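\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the $(2+\varepsilon)$-Approximation for\\ Maximum Independent Set of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maximum Independent Set of Rectangles (MISR) problem asks for a largest pairwise disjoint subfamily of a given family of axis-parallel rectangles. G\'alvez, Khan, Mari, M\"omke, Reddy, and Wiese showed that it has a polynomial-time $(2+\eps)$-approximation. Their analysis combines a charging scheme with a lengthy partitioning argument for polygons with $O(1/\eps)$ edges. A recent second proof by Gajjala, Raman, and Ray uses a quasi-polynomial time approximation scheme as a black box.

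We give a short and self-contained proof. Before making any cut, we group the optimal rectangles into left-to-right chains, called \emph{strips}, and we straighten each strip into a horizontal bar. The straightened picture can be partitioned recursively into rectangles and L-shapes so that no bar is cut twice. Thus at most one rectangle is lost per strip, and it only remains to count the strips.
\end{abstract}

\section{Introduction}

An instance of Maximum Independent Set of Rectangles (MISR) consists of a set $\R$ of $n$ open axis-parallel rectangles in the plane. A subset of $\R$ is \emph{independent} if its members are pairwise disjoint, and the task is to find a largest independent subset $\OPT$. The problem is NP-hard~\cite{FPT81} and arises, for example, in map labeling~\cite{AKS98}.

For many years the best ratio achievable in polynomial time was $O(\log\log n)$~\cite{CC09}, although Adamaszek and Wiese~\cite{AW13} had found a quasi-polynomial time approximation scheme (QPTAS). Mitchell~\cite{Mit21} obtained the first constant ratio. He cuts the plane recursively into polygons of constant complexity, uses horizontal segments called \emph{fences} to shield certain rectangles of $\OPT$ from later cuts, and charges the destroyed rectangles to shielded ones. G\'alvez et al.~\cite{GKMMRW21} reached the ratio $2+\eps$ by letting fences bend $O(1/\eps)$ times. This forces them to work with general simple axis-parallel polygons. Their partitioning lemma needs a balanced chord of such a polygon, several levels of subcases, and a repair step for parts that fail to be simple.

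Recently, Gajjala, Raman, and Ray~\cite{GRR26} obtained the same ratio in time $n^{O(\eps^{-8})}$. Their algorithm makes only guillotine cuts, but it stops at subproblems with polylogarithmically many solution rectangles. It solves these by combining two substantial results: a grouping theorem of Grandoni, Kratsch, and Wiese~\cite{GKW19} and the QPTAS of~\cite{AW13}. In this paper we show that neither these tools nor the partitioning of general polygons is needed.

\subsection{Our Contribution}

We give an elementary analysis of a geometric dynamic program, in three steps.

First, we enlarge the rectangles of $\OPT$ until they touch, and group them into \emph{strips}. A strip is a left-to-right chain of at most $k$ touching rectangles, so a vertical line crosses at most one of its members. Looking at one corner of each rectangle shows that about $|\OPT|/2$ strips suffice, not counting those that end on the boundary.

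Second, we \emph{straighten} the strips. We number them consistently from bottom to top and redraw each one as a horizontal bar at its own height. A rectangle or L-shape whose horizontal edges run along bars corresponds to a union of $O(k)$ rectangles in the original picture, which the dynamic program can afford. All bends have now disappeared from the analysis.

Third, we cut the straightened picture recursively into rectangles and L-shapes, never cutting a bar that is attached to the left or right boundary of the current polygon. A cut attaches both halves of a bar to the new boundary. Hence each strip loses at most one rectangle, and no charging scheme is needed. The cut is found by one scan from left to right.

\begin{theorem}[\cite{GKMMRW21}]\label{thm:main}
For every $\eps\in(0,1]$, MISR has a $(2+\eps)$-approximation algorithm with running time $n^{O(1/\eps)}$.
\end{theorem}

Our proof invokes no earlier result, but it borrows several ideas. Dynamic programming over regions of bounded complexity goes back to~\cite{AW13}. Enlarged rectangles and fences are due to Mitchell. The revised version of~\cite{Mit21} also cuts L-shapes into at most three rectangles and L-shapes without crossing a fence, by a case analysis; our Lemma~\ref{lem:partition} is a variant of that statement. Strips come from the paths of ``nice'' rectangles along which charges are distributed in~\cite{GKMMRW21}, and we define them by the contact relation used by Grandoni, Husi\'c, Mari, and Tinguely~\cite{GHMT24}. Numbering disjoint objects from bottom to top is a classical device~\cite{GY80}. Our choice of the cut was suggested by the tripod decompositions of planar graphs~\cite{PS21,DJMMUW20}.

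What we add is the idea of fixing the strips in advance and straightening them, which makes L-shapes sufficient for the ratio $2+\eps$, together with the short proof of Lemma~\ref{lem:partition}.

\subsection{Other related work}

Chuzhoy and Ene~\cite{CE16} gave a faster QPTAS for MISR. For weighted rectangles, Chalermsook and Walczak~\cite{CW21} obtained an $O(\log\log n)$-approximation. The algorithm of~\cite{GRR26} keeps its ratio when the weights are within a constant factor of each other; we treat only the unweighted problem. The same paper shows that, in the worst case, guillotine cuts can separate only $\Theta(n/\log^* n)$ out of $n$ disjoint rectangles. The fence method was extended in~\cite{GHMT24} to convex polygons with a bounded number of edge directions.

\section{Dynamic program}\label{sec:dp}

Assume $n\ge2$. Replacing every coordinate by its rank on its axis does not change which rectangles intersect. So we may assume that all rectangles have integer corners and lie in $S:=[0,W]^2$, where $W:=2n-1$. From now on we identify an axis-parallel polygon with integer corners with the set of unit grid squares that it covers. Containment, disjointness, and partitions refer to these sets. For an integer $x$, the \emph{column} $[x,x+1]$ consists of the unit squares with this $x$-projection.

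Fix an integer $k\ge2$. A \emph{region} is a union of at most $4k$ rectangles with integer corners in $S$. It may be empty or disconnected. We process the regions $Q$ in order of increasing area and let $\DP(Q)$ be a largest set among the following candidates:
\begin{itemize}
\item every independent set of at most $k$ input rectangles contained in $Q$;
\item every set $\DP(Q_0)\cup\DP(Q_1)\cup\DP(Q_2)$, where $Q_0,Q_1,Q_2\subsetneq Q$ are pairwise disjoint regions.
\end{itemize}
The output is $\DP(S)$.

\begin{lemma}\label{lem:dp}
The dynamic program runs in time $n^{O(k)}$, and $\DP(Q)$ is an independent set of rectangles contained in $Q$. If a region $Q$ is partitioned into at most three regions $Q_i$, then $|\DP(Q)|\ge\sum_i|\DP(Q_i)|$.
\end{lemma}

\begin{proof}
There are $n^{O(k)}$ regions, each with $n^{O(k)}$ candidates. By induction, every candidate is independent and contained in $Q$. If some $Q_i$ equals $Q$, then the others are empty and the inequality is trivial. Otherwise, the union of the sets $\DP(Q_i)$ is a candidate.
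\end{proof}

The next section proves the following bound.

\begin{lemma}\label{lem:main}
We have $|\DP(S)|\ge\frac12\left(1-\frac1k\right)|\OPT|$.
\end{lemma}

The approximation ratio is therefore at most $2+2/(k-1)$, and Theorem~\ref{thm:main} follows by taking $k:=1+\lceil2/\eps\rceil$.

\section{Recursive cutting sequence}

Let $N:=|\OPT|$. As long as possible, move an edge of a rectangle of $\OPT$ outward by one unit, keeping the rectangles disjoint and inside $S$. Call the resulting set $\OPT'$. Each edge of a rectangle of $\OPT'$ lies on the boundary of $S$ or shares a segment of positive length with another rectangle of $\OPT'$.

\subsection{Strips and bars}

\begin{defn}
A \emph{strip} is a sequence of at most $k$ rectangles in which the right edge of each rectangle shares a segment of positive length with the left edge of the next one. We identify a strip with the union of its rectangles.
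\end{defn}

The dynamic program treats both axes alike, so we are free to exchange them.

\begin{lemma}\label{lem:strips}
After possibly exchanging the axes, $\OPT'$ can be partitioned into strips of which at most $\frac12\left(1+\frac1k\right)N$ do not reach the right edge of $S$.
\end{lemma}

\begin{proof}
For distinct $R,R'\in\OPT'$, call $R'$ a \emph{successor} of $R$ if $R$ contains the square immediately to the left of the top-left square of $R'$. A rectangle is a successor of at most one other rectangle. Call $R$ \emph{good} if it reaches the right edge of $S$ or has a successor.

We claim that every $R\in\OPT'$ is good before or after exchanging the axes. Suppose that $R$ is good in neither case. Then some $R_1\in\OPT'$ shares a segment with the right edge of $R$. Since $R_1$ is not a successor of $R$, it extends higher than $R$. So it contains the square diagonally opposite $R$ at the top-right corner of $R$. Symmetrically, some $R_2\in\OPT'$ shares a segment with the top edge of $R$ and contains the same square. But $R_1$ lies entirely to the right of $R$ and $R_2$ does not, so $R_1\neq R_2$. This contradicts disjointness.

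Hence we may assume that the number $g$ of good rectangles is at least $N/2$. Draw an arc from each rectangle that has successors to one of them. The arcs lead to the right, and all in-degrees and out-degrees are at most one, so $\OPT'$ decomposes into paths. Starting from the left, divide each path into strips of exactly $k$ rectangles, except that the last strip may be shorter.

Consider a strip that does not reach the right edge of $S$. Either its last rectangle is not good, or its path continues beyond it, and then it consists of $k$ good rectangles. So there are at most $(N-g)+g/k\le\frac12(1+\frac1k)N$ such strips.
\end{proof}

Fix these strips and call them \emph{real}. We add further strips, each consisting of a single dummy rectangle: one for every unit square of $S$ not covered by $\OPT'$, as well as the \emph{floor} $[0,W]\times[-1,0]$ and the \emph{ceiling} $[0,W]\times[W,W+1]$. Now every square of $S$ belongs to exactly one strip.

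\begin{lemma}\label{lem:order}
The strips can be numbered $0,1,\dots,M$ so that in every column their numbers increase from bottom to top.
\end{lemma}

\begin{proof}
A strip meets consecutive columns, each in a vertical run of squares, and its runs in two adjacent columns share a row. Therefore, two strips that both meet two adjacent columns have the same vertical order in both.

We build a linear order column by column, starting with the order of the leftmost column. When we reach a new column, those of its strips that are already ordered also meet the previous column, so their relative order is correct. We go through its other strips from bottom to top and insert each one immediately after the strip directly below it in this column.
\end{proof}

The floor has number $0$ and the ceiling has number $M$. If strip $h$ has $x$-projection $I_h$, we define its \emph{bar} to be
\[
B_h:=I_h\times[2h,2h+1].
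\]
Bars have height one, and no two of their horizontal edges have the same height. The \emph{image} of a square of strip $h$ is the square of $B_h$ in the same column.

\subsection{Definition of recursive partition}

We will cut the picture formed by the bars, and transfer the cuts back to $S$.

\begin{defn}
A \emph{cell} is a nonempty rectangle or L-shaped hexagon with integer corners, each of whose horizontal edges is contained in a horizontal edge of a bar. A \emph{piece} of a cell $P$ is a nonempty intersection of $P$ with a bar. A piece is a \emph{fence} of $P$ if its left or right edge lies on the boundary of $P$.
\end{defn}

Each piece is a rectangle of height one. Let $Q(P)$ be the set of squares of $S$ whose images lie in $P$. A partition of $P$ into cells $P_i$ yields a partition of $Q(P)$ into the sets $Q(P_i)$.

\begin{lemma}\label{lem:region}
For every cell $P$, the set $Q(P)$ is a region.
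\end{lemma}

\begin{proof}
A vertical line divides $P$ into at most two rectangular cells. Let $P'$ be one of them, and let $J$ be its $x$-projection. The bottom edge of $P'$ runs along the top or bottom of some bar $B_h$, and its top edge runs along the top or bottom of some bar $B_{h'}$. By Lemma~\ref{lem:order}, $Q(P')$ consists of the squares in the columns of $J$ that lie above the corresponding (top or bottom) side of strip $h$ and below the corresponding side of strip $h'$. Each of these two sides changes its height at most $k-1$ times. So $Q(P')$ is a union of at most $2k-1$ rectangles.
\end{proof}

The recursion is given by the following lemma, which we prove in Section~\ref{sec:partition}.

\begin{lemma}[Partitioning Lemma]\label{lem:partition}
Let $P$ be a cell with at least two pieces. There are an integer $z$ and a partition of $P$ into two or three cells such that, for every piece of $P$, either
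\begin{enumerate}
\item[(a)] it is contained in one of these cells, or
\item[(b)] it is not a fence of $P$, and the line $x=z$ divides it into two halves contained in different cells.
\end{enumerate}
\end{lemma}

In case (b) we say that the piece is \emph{split}.

\subsection{Analysis}

For a cell $P$, let $m(P)$ be the number of rectangles of $\OPT'$ contained in $Q(P)$. Let $f(P)$ be the number of pieces of $P$ that come from real strips and are not fences.

\begin{lemma}\label{lem:induction}
Every cell $P$ satisfies $|\DP(Q(P))|\ge m(P)-f(P)$.
\end{lemma}

\begin{proof}
We use induction on the area of $P$. If $P$ has at most one piece, then $Q(P)$ lies within one strip, so $m(P)\le k$. The input rectangles from which these $m(P)$ rectangles were grown form a candidate for $\DP(Q(P))$.

Otherwise, apply Lemma~\ref{lem:partition} to obtain $z$ and cells $P_i$. Let $t$ be the number of split pieces that come from real strips. A rectangle counted by $m(P)$ is also counted by some $m(P_i)$, unless its piece is split and the line $x=z$ passes through its interior. This line passes through at most one rectangle per strip, so
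\[
\sum_i m(P_i)\ge m(P)-t.
\]
Every fence of $P$ is a fence of one of the cells $P_i$. A split piece is not a fence of $P$, but both of its halves are fences of their cells, because their common edge separates two cells. Hence
\[
\sum_i f(P_i)\le f(P)-t.
\]
By Lemmas~\ref{lem:dp} and~\ref{lem:region} and the induction hypothesis,
\[
|\DP(Q(P))|\ \ge\ \sum_i\bigl(m(P_i)-f(P_i)\bigr)\ \ge\ m(P)-f(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $P:=[0,W]\times[1,2M]$ be the cell between the bars of the floor and the ceiling. Then $Q(P)=S$ and $m(P)=N$. The bar of a real strip that reaches the right edge of $S$ is a fence of $P$, so $f(P)\le\frac12(1+\frac1k)N$ by Lemma~\ref{lem:strips}. Lemma~\ref{lem:induction} gives $|\DP(S)|\ge\frac12(1-\frac1k)N$.
\end{proof}

\subsection{Proof of the Partitioning Lemma}\label{sec:partition}

We use only that the bars have height one and integer corners, and that their horizontal edges have distinct heights. So we may reflect the picture horizontally and vertically and assume that
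\[
P=\bigl([u,v]\times[a,b]\bigr)\cup\bigl([v,w]\times[a,c]\bigr)
\qquad\text{with integers } u\le v<w \text{ and } a<b<c;
\]
see Figure~\ref{fig:cut}. If $P$ is a rectangle, we take $u=v$ and any integer $b$ strictly between $a$ and $c$, which exists because $P$ has two pieces. Call a fence a \emph{right fence} if it ends at $x=w$. Every other fence starts at $x=u$ if it lies below the line $y=b$, and at $x=v$ if it lies above.

If no piece meets the last column $[w-1,w]$, we cut $P$ along $x=w-1$. This gives two cells and splits no piece. So assume that some piece meets the last column.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.3cm]
\fill[gray!45] (9,2) rectangle (12,3);
\fill[gray!45] (0,4) rectangle (8,5);
\fill[gray!45] (3,8) rectangle (4,9);
\fill[gray!45] (3,10) rectangle (7,11);
\fill[gray!45] (6,12) rectangle (12,13);
\draw (5,6) rectangle (9,7);
\draw[thick] (0,1)--(12,1)--(12,14)--(3,14)--(3,8)--(0,8)--cycle;
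\draw[dotted] (3,8)--(12,8);
\draw[very thick,red] (0,5)--(7,5)--(7,12)--(12,12);
\draw[very thick,red] (3,10)--(7,10);
\node at (1.5,6.5) {$P_0$};
\node at (10.3,9.8) {$P_1$};
\node at (4.4,12.6) {$P_2$};
\node[below] at (0,1) {$u$};
\node[below] at (3,1) {$v$};
\node[below] at (7,1) {$z$};
\node[below] at (12,1) {$w$};
\node[left] at (0,1) {$a$};
\node[left] at (0,5) {$p$};
\node[left] at (0,8) {$b$};
\node[left] at (3,10) {$q$};
\node[right] at (12,12) {$s$};
\node[right] at (12,14) {$c$};
\end{tikzpicture}
\caption{A cell and its cut (red). Fences are gray. The white piece is split, and its halves become fences of $P_0$ and $P_1$.}
\label{fig:cut}
\end{figure}

\paragraph{Choosing the cut.}
Consider a column between $x=v$ and $x=w$ and the fences that meet it. The highest of them below the line $y=b$ is the \emph{lower guard} of the column, and the lowest of them above this line is its \emph{upper guard}. Either guard may be missing. Every piece that meets the last column is a right fence, so that column has a guard which is a right fence.

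Let $z\ge v$ be the smallest integer such that the column $[z,z+1]$ has a guard which is a right fence. Let $s$ be the height of the top edge of this guard if it is a lower guard, and of its bottom edge otherwise. Then $z<w$, $a<s<c$, and
\begin{equation}\label{eq:right}
\text{no fence that meets the column $[z,z+1]$ lies between the heights $b$ and $s$.}
\end{equation}
If $z=v$, put $p:=q:=b$. Otherwise, consider the column $[z-1,z]$. Let $p$ be the height of the top edge of its lower guard, or $p:=a$ if there is none. Let $q$ be the height of the bottom edge of its upper guard, or $q:=c$ if there is none. In both cases $a\le p\le b\le q\le c$, and
\begin{equation}\label{eq:left}
\text{no fence that meets the column $[z-1,z]$ lies between the heights $p$ and $q$.}
\end{equation}
By the minimality of $z$, the guards defining $p$ and $q$ are not right fences, so they start at $x=u$ and $x=v$, respectively. Thus each of the segments
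\begin{equation}\label{eq:segments}
[u,z]\times\{p\},\qquad[v,z]\times\{q\},\qquad[z,w]\times\{s\}
\end{equation}
is a single point or is contained in a horizontal edge of a bar. (When such a segment does not come from a guard, it is a point or part of a horizontal edge of $P$.) Define
\begin{align*}
P_0&:=\bigl([u,v]\times[p,b]\bigr)\cup\bigl([v,z]\times[p,q]\bigr),\\
P_1&:=\bigl([u,z]\times[a,p]\bigr)\cup\bigl([z,w]\times[a,s]\bigr),\\
P_2&:=\bigl([v,z]\times[q,c]\bigr)\cup\bigl([z,w]\times[s,c]\bigr),
\end{align*}
where rectangles of area zero are omitted.

\paragraph{The parts are cells.}
To the left of $x=z$, the heights $p$ and $q$ divide $P$ among $P_1$, $P_0$, and $P_2$. To the right of $x=z$, the height $s$ divides $P$ between $P_1$ and $P_2$. So the three sets partition $P$, and $P_1$ and $P_2$ are nonempty. We discard $P_0$ if it is empty.

Each $P_i$ consists of at most two rectangles that stand side by side with their bottoms or their tops aligned, so it is a rectangle or an L-shape. Its horizontal edges are made of parts of the segments~\eqref{eq:segments} and of horizontal edges of $P$, all of which run along bars. Parts at the same height run along the same edge of the same bar. Hence $P_i$ is a cell.

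\paragraph{No fence is split.}
On each side of the line $x=z$, a piece lies in a single cell $P_i$. Consider a piece for which (a) fails. It meets both columns $[z-1,z]$ and $[z,z+1]$, and its halves lie in different cells. It is not below the height $\min\{p,s\}$, for then it would lie in $P_1$. It is not above the height $\max\{q,s\}$, for then it would lie in $P_2$. Since $p\le b\le q$, it therefore lies between the heights $b$ and $s$ or between the heights $p$ and $q$. By~\eqref{eq:right} and~\eqref{eq:left} it is not a fence, so (b) holds.

This proves Lemma~\ref{lem:partition} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
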